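\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\Eone}{\mathbb{E}_1}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gzero}{\mathbb{G}_0}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\PiSigma}{$\mathbf{\Pi}^1_1$-on-$\mathbf{\Sigma}^1_1$}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title[Essential countability via contractions]{A short proof of the
essential countability dichotomy for treeable equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the Clemens--Lecomte--Miller characterization of
  essential countability for treeable Borel equivalence relations. The
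  required homomorphism comes from the fixed point of a contraction. The proof
  uses no transfinite recursion, no graph dichotomy, and no effective theory,
  and it yields Hjorth's theorem on countable sections instead of assuming it.
  The accompanying dichotomies for $\Eone$, for Borel functions, and for
  quasi-metrics follow by the same method.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Basic notions}
Our terminology for Polish spaces and their Borel and analytic subsets is that
of [Kec95]. A \emph{homomorphism} from a sequence of binary relations $(R_n)$
to a sequence $(S_n)$ is a function $\phi$ with
$(\phi \times \phi)(R_n) \subseteq S_n$ for every $n$. A \emph{reduction} of an
equivalence relation $E$ to an equivalence relation $E'$ is a function $\phi$
such that $x \mathrel{E} y \iff \phi(x) \mathrel{E'} \phi(y)$. Injective
reductions are called \emph{embeddings}. A Borel equivalence relation is
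\emph{essentially countable} if it has a Borel reduction to a Borel equivalence
relation whose classes are countable.

Put $\Omega = (\Cantor)^\N$. For $c \in \Cantor$ and $z \in \Omega$, write
$c \cat z$ for $(c, z(0), z(1), \ldots)$, and define the shift by
$s(c \cat z) = z$. Let $x \mathrel{\F_n} y$ mean that $s^n(x) = s^n(y)$, and
put $\Eone = \bigcup_n \F_n$. Thus $\F_{n+1} \setminus \F_n$ consists of the
pairs whose last disagreement is at coordinate $n$.

A \emph{graph} is a symmetric irreflexive binary relation $G$. Its
\emph{iterate} $G^{(n)}$ relates the endpoints of walks of length $n$, and
$G^{(\le n)} = \bigcup_{m \le n} G^{(m)}$. A \emph{Borel treeing} of $E$ is an
acyclic Borel graph having the $E$-classes as its components.

\subsection*{Essential countability}
Kechris and Louveau showed that $\Eone$ is the only obstruction to essential
countability among hypersmooth relations [KL97], and Hjorth asked whether the
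same is true among treeable ones [Hjo08]. Our main purpose is to give a simpler
proof of the following theorem of Clemens, Lecomte, and Miller
[CLM14, Theorem 1], which arose from that question.

\begin{introtheorem} \label{intro:main}
  Let $G$ be a Borel treeing of a Borel equivalence relation $E$ on a Polish
  space $X$. Precisely one of these statements is true:
  \begin{enumerate}
    \item $E$ is essentially countable.
    \item For some $f \colon \N \to \N$, there is a continuous homomorphism
      $\phi \colon \Omega \to X$ from $(\F_{n+1} \setminus \F_n)_{n \in \N}$ to
      $(G^{(\le f(n+1))} \setminus G^{(\le f(n))})_{n \in \N}$.
  \end{enumerate}
\end{introtheorem}

A brief compactness argument then gives [CLM14, Theorem 2].

\begin{introtheorem} \label{intro:embedding}
  Let $E$ and $E'$ be Borel equivalence relations on Polish spaces $X$ and
  $X'$. Assume that $E$ is Borel reducible to $E'$, and that some Borel treeing
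  of $E'$ is contained in an acyclic graph whose iterates are $F_\sigma$.
  Precisely one of these statements is true:
  \begin{enumerate}
    \item $E$ is essentially countable.
    \item $\Eone$ embeds continuously into $E$.
  \end{enumerate}
\end{introtheorem}

\subsection*{Essentially countable-to-one functions}
Call a Borel function $T \colon X \to X$ \emph{essentially countable-to-one} if
it is countable-to-one on some Borel set $B$ that meets every forward orbit and
satisfies $T(B) \subseteq B$. A \emph{Kakutani embedding} of
$U \colon Y \to Y$ into $T$ is a Borel injection $\kappa \colon Y \to X$ such
that, for each $y$, the first return of $\kappa(y)$ to $\kappa(Y)$ under $T$ is
$\kappa(U(y))$. We also recover [CLM14, Theorem 3].

\begin{introtheorem} \label{intro:function}
  Let $T$ be a Borel function from a Polish space $X$ to itself. Precisely one
  of these statements is true:
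  \begin{enumerate}
    \item $T$ is essentially countable-to-one.
    \item The function $(n, z) \mapsto (n+1, s(z))$ on $\N \times \Omega$ has a
      continuous Kakutani embedding into $T$.
  \end{enumerate}
\end{introtheorem}

\subsection*{Comparison with earlier work}
In [CLM14], Theorem \ref{intro:main} is deduced from a dichotomy for
quasi-metrics. That dichotomy is proved by a transfinite derivative on finite
approximations, supported by a series of generalizations of Mycielski's theorem
and by the $\Gzero$ dichotomy of [KST99]. A theorem of Hjorth
[Hjo08, Theorem 6] supplies the passage from essential countability to
countable sections.

We argue as follows. Regard a set as negligible if the classes that it meets
all meet a Borel set on which $E$ is countable. If an analytic set $A$ is not
negligible, then, for arbitrarily large $r$, neither is the set of centers of
stars having perfectly many legs of length $r$ that end in $A$. These stars are
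parametrized by a Polish space. We can therefore repeat the step, forming stars
of stars, and so on. At each stage we choose the metric so that passing from a
star to any one of its legs halves distances, and we keep one non-negligible
closed piece of diameter at most one. Banach's fixed point theorem then gives
$\phi$. All Borel conditions are built into the parameter spaces, so none has
to be checked in the limit.

Several ingredients have precedents. Adding one coordinate of $\Omega$ at a
time, by taking a perfect family of previously constructed continuous
functions, is an idea from [CLM14, \S4]. De Rancourt and Miller, whose work
includes another proof of the Kechris--Louveau theorem, use uniform metrics on
functions of finitely many coordinates to control functions of all coordinates
[dRM21, \S2]. This is the closest antecedent of Proposition
\ref{prop:contraction} that we know. Vertices with uncountably many branches
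toward a given set occur in the proof of [CLM14, Proposition 6.1], and
Proposition \ref{prop:obstruction} adapts the category argument of
[CLM14, \S2] showing that $\Eone$ is not essentially countable. Passing to a
non-negligible piece of small diameter is a standard device. The simplification
comes from applying it directly to the spaces of stars.

\subsection*{Organization}
The textbook facts that we use are listed in \S\ref{sec:prelim}. Theorem
\ref{intro:main} is proved in \S\S\ref{sec:topology}--\ref{sec:treeable}, and
nothing later is needed for it. Theorems \ref{intro:embedding} and
\ref{intro:function} are derived in \S\ref{sec:embeddings} and
\S\ref{sec:functions}. In \S\ref{sec:general}, we show that the same
contraction gives the two technical dichotomies of [CLM14, \S4] in their full
generality.

\section{Preliminaries} \label{sec:prelim}

This section collects standard results. Throughout it, $P$, $X$, and $Y$ are
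Polish spaces. We give the set $C(K, Y)$ of continuous functions from $K$ to
$Y$ the compact-open topology.

\begin{proposition} \label{prop:functions}
  If $K$ is compact and metrizable, then $C(K, Y)$ is Polish, and the uniform
  metric induced by any compatible complete metric on $Y$ is compatible and
  complete. Evaluation $C(K, Y) \times K \to Y$ is continuous, as is
  composition with a fixed continuous function from $Y$ to $X$.
\end{proposition}

\begin{proof}
  See [Kec95, \S4.E] and [Kur68, \S44].
\end{proof}

\begin{proposition} \label{prop:topology}
  Given a Borel set $B \subseteq X$ and countably many Borel functions from $B$
  to $Y$, there is a finer Polish topology on $B$, with the same Borel sets,
  that makes these functions continuous.
\end{proposition}

\begin{proof}
  See [Kec95, \S13].
\end{proof}

\begin{proposition}[Souslin] \label{prop:perfect}
  If $h \colon P \to Y$ is continuous and has uncountable range, then
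  $h \circ u$ is injective for some continuous $u \colon \Cantor \to P$.
\end{proposition}

\begin{proof}
  Delete from $P$ all open sets with countable image. What remains is a
  non-empty closed set, each of whose non-empty relatively open subsets has
  uncountable image. In it, build a Cantor scheme of relatively open sets, with
  nested closures and vanishing diameters, in which siblings have disjoint
  images.
\end{proof}

\begin{theorem}[Kuratowski--Ulam] \label{thm:KU}
  A subset of $X \times Y$ with the Baire property is meager if and only if
  comeagerly many of its vertical sections are meager.
\end{theorem}

\begin{proof}
  See [Kec95, Theorem 8.41].
\end{proof}

\begin{theorem}[Jankov--von Neumann] \label{thm:JvN}
  Every Borel function $h \colon X \to Y$ has a right inverse
  $\sigma \colon h(X) \to X$ such that $\sigma \circ \alpha$ is Baire
  measurable for every Borel function $\alpha$ from a Polish space into $h(X)$.
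\end{theorem}

\begin{proof}
  By [Kec95, Theorem 18.1], some right inverse is measurable for the
  $\sigma$-algebra generated by the analytic sets. Borel preimages of analytic
  sets are analytic, so they have the Baire property [Kec95, Theorem 21.6].
\end{proof}

\begin{theorem}[Lusin--Novikov] \label{thm:LN}
  If a Borel set $R \subseteq X \times Y$ has countable vertical sections, then
  its projection to $X$ is Borel, and is the domain of a Borel function whose
  graph lies in $R$.
\end{theorem}

\begin{proof}
  See [Kec95, Theorem 18.10].
\end{proof}

A property of subsets of $X$ is \emph{\PiSigma} if, for every Polish space $Y$
and analytic set $S \subseteq Y \times X$, the set of $y$ for which $S_y$ has
the property is co-analytic.

\begin{theorem}[First reflection theorem] \label{thm:reflection}
  An analytic set with a \PiSigma\ property has a Borel superset with that
  property. In particular, if a Borel equivalence relation $E$ on $X$ is
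  countable on an analytic set, then it is countable on a Borel superset.
\end{theorem}

\begin{proof}
  See [Kec95, Theorem 35.10]. For the second assertion, the
  Mazurkiewicz--Sierpi\'nski theorem [Kec95, \S29] shows that the set of
  $(y, x)$ for which $S_y \cap [x]_E$ is uncountable is analytic whenever $S$
  is.
\end{proof}

\section{Topological results} \label{sec:topology}

This section contains a category argument, which shows that the alternatives in
our dichotomies are incompatible, and a fixed point argument, which produces
functions on $\Omega$.

\begin{proposition} \label{prop:line}
  Suppose that $\Omega = \bigcup_{k \in \N} A_k$, where each $A_k$ has the
  Baire property. Then there exists $k$ such that, for every $n$, the set $A_k$
  has an uncountable subset whose points differ only at coordinate $n$.
\end{proposition}

\begin{proof}
  Some $A_k$ is non-meager. By Theorem \ref{thm:KU}, it has a non-meager, hence
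  uncountable, section in the direction of each coordinate.
\end{proof}

\begin{proposition} \label{prop:obstruction}
  Suppose that $X$ is Polish, $d \colon X \times X \to \N \cup \{\infty\}$ is a
  Borel extended metric, and $\phi \colon \Omega \to X$ is a continuous
  function such that $n < d(\phi(x), \phi(y)) < \infty$ for all $n$ and
  $(x, y) \in \F_{n+1} \setminus \F_n$. Then the equivalence relation
  $E = d^{-1}(\N)$ is not essentially countable.
\end{proposition}

\begin{proof}
  Assume that $h$ is a Borel reduction of $E$ to an equivalence relation with
  countable classes. Take $\sigma$ as in Theorem \ref{thm:JvN}, and put
  $\theta = \sigma \circ h \circ \phi$. Then $\theta$ is Baire measurable, it
  takes countably many values on each $\Eone$-class, and
  $\theta(x) \mathrel{E} \phi(x)$ for all $x$. Apply Proposition
  \ref{prop:line} to the sets $A_k = \{x \mid d(\theta(x), \phi(x)) \le k\}$,
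  and take $n = 2k$. We obtain distinct $x, y \in A_k$, differing only at
  coordinate $n$, with $\theta(x) = \theta(y)$. But then
  $d(\phi(x), \phi(y)) \le n$, a contradiction.
\end{proof}

Taking $\phi$ to be the identity and
$d(x, y) = \inf \{n \mid x \mathrel{\F_n} y\}$, we recover the fact that
$\Eone$ is not essentially countable.

Given a $\sigma$-ideal $\calI$ on a Polish space $X$, call a function
$\pi \colon P \to X$ \emph{$\calI$-large} if $P$ is Polish, $\pi$ is
continuous, and $\pi(P) \notin \calI$.

\begin{proposition} \label{prop:contraction}
  Suppose that $\calI$ is a $\sigma$-ideal on a Polish space $X$, and that the
  sets $\calS_{k, \ell} \subseteq X \times C(\Cantor, X)$, for
  $k, \ell \in \N$, satisfy the following condition.
  \begin{itemize}
    \item[$(*)$] For every $\calI$-large $\pi \colon P \to X$ and every $k$,
      there exist $\ell$, an $\calI$-large $\pi' \colon Q \to X$, and a
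      continuous $g \colon Q \to C(\Cantor, P)$ such that
      $(\pi'(q), \pi \circ g(q)) \in \calS_{k, \ell}$ for all $q \in Q$.
  \end{itemize}
  Then for every $\calI$-large $\pi \colon P \to X$, there are a function
  $f \colon \N \to \N$ with $f(0) = 0$, a continuous
  $\psi \colon \Omega \to P$, and continuous $\phi_n \colon \Omega \to X$ with
  $\phi_0 = \pi \circ \psi$, such that
  \[
    \bigl(\phi_{n+1}(z),\ c \mapsto \phi_n(c \cat z)\bigr)
      \in \calS_{f(n), f(n+1)}
    \qquad (n \in \N,\ z \in \Omega).
  \]
\end{proposition}

\begin{proof}
  We recursively choose numbers $f(n)$, $\calI$-large functions
  $\pi_n \colon P_n \to X$, compatible complete metrics $\rho_n \le 1$ on
  $P_n$, and continuous functions $g_n \colon P_{n+1} \to C(\Cantor, P_n)$ such
  that, for all $q, q' \in P_{n+1}$ and $c \in \Cantor$:
  \begin{enumerate}
    \item $(\pi_{n+1}(q), \pi_n \circ g_n(q)) \in \calS_{f(n), f(n+1)}$.
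    \item $\rho_n(g_n(q)(c), g_n(q')(c)) \le \frac12 \rho_{n+1}(q, q')$.
  \end{enumerate}
  Start with $f(0) = 0$, $\pi_0 = \pi$, and any suitable $\rho_0$. At stage
  $n$, apply $(*)$ to $\pi_n$ and $f(n)$ to obtain $\ell$,
  $\pi' \colon Q \to X$, and $g$, and put $f(n+1) = \ell$. Take a compatible
  complete metric $\rho$ on $Q$, and define
  \[
    \rho'(q, q') = \rho(q, q') +
      2 \sup_{c \in \Cantor} \rho_n(g(q)(c), g(q')(c)).
  \]
  This metric is compatible because $g$ is continuous, and is then complete
  because $\rho' \ge \rho$. Cover $Q$ by countably many closed sets of
  $\rho'$-diameter at most one. The $\pi'$-image of one of them is not in
  $\calI$. Call this closed set $P_{n+1}$, and let $\pi_{n+1}$, $\rho_{n+1}$,
  and $g_n$ be the restrictions of $\pi'$, $\rho'$, and $g$ to it.

  The set $\prod_n C(\Omega, P_n)$ is non-empty, and is complete under the
  metric $\sup_n \sup_x \rho_n(\psi_n(x), \psi_n'(x))$. Map it to itself by
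  sending $(\psi_n)$ to $(\widehat\psi_n)$, where
  \[
    \widehat\psi_n(c \cat z) = g_n(\psi_{n+1}(z))(c).
  \]
  By (2), this map is a contraction, so it has a fixed point $(\psi_n)$. By
  (1), the functions $\psi = \psi_0$ and $\phi_n = \pi_n \circ \psi_n$ have the
  required properties.
\end{proof}

\section{Perfect stars} \label{sec:stars}

In this section and the next, $G$ is a Borel treeing of a Borel equivalence
relation $E$ on a Polish space $X$. Let $d$ be the graph distance, with value
$\infty$ between different classes, so that $G^{(\le n)}$ is the set of pairs
at distance at most $n$. As two points are joined by at most one injective
path, Theorem \ref{thm:LN} shows that $d$ is Borel.

Let $\calI_E$ be the $\sigma$-ideal of sets contained in the saturation $[B]_E$
of some Borel set $B$ on which $E$ is countable. For such a set $B$, Theorem
\ref{thm:LN} shows that $[B]_E$ is Borel and gives a Borel reduction of
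$E \upharpoonright [B]_E$ to $E \upharpoonright B$.

The \emph{branches} at a point $v$ are the components left when $v$ is removed
from the tree on $[v]_E$. For $A \subseteq X$ and $r \ge 1$, let $Z_r(A)$ be
the set of $v$ at which uncountably many branches contain a point of $A$ at
distance $r$ from $v$. An \emph{$r$-star} is a pair
$(v, u) \in X \times C(\Cantor, X)$ such that $d(v, u(c)) = r$ and
$d(u(c), u(c')) = 2r$ for all distinct $c, c' \in \Cantor$.

\begin{proposition} \label{prop:stars}
  Suppose that $P$ is Polish, $\pi \colon P \to X$ is continuous, and
  $r \ge 1$. Then there are a Polish space $Q$ and continuous functions
  $\pi' \colon Q \to X$ and $g \colon Q \to C(\Cantor, P)$ such that
  $\pi'(Q) = Z_r(\pi(P))$ and every $(\pi'(q), \pi \circ g(q))$ is an $r$-star.
  In particular, $Z_r(A)$ is analytic whenever $A$ is.
\end{proposition}

\begin{proof}
  Let $W$ be the Borel set of $(p, x_0, \ldots, x_r) \in P \times X^{r+1}$ for
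  which $(x_i)_{i \le r}$ is an injective $G$-path ending at $\pi(p)$. Give $W$
  a finer Polish topology, and regard $p, x_0, \ldots, x_r$ as continuous
  functions on it. Put
  \[
    Q = \{q \in C(\Cantor, W) \mid x_0 \circ q \text{ is constant and }
      x_1 \circ q \text{ is injective}\}.
  \]
  The first condition is closed. The second is $G_\delta$, since for each pair
  of disjoint clopen subsets of $\Cantor$, disjointness of their images is an
  open condition. So $Q$ is Polish.

  Let $\pi'(q)$ be the value of $x_0 \circ q$, and let $g(q) = p \circ q$. The
  paths given by $q$ enter distinct branches at $\pi'(q)$, so
  $(\pi'(q), \pi \circ g(q))$ is an $r$-star and $\pi'(q) \in Z_r(\pi(P))$.
  Conversely, if $v \in Z_r(\pi(P))$, then $x_1$ has uncountable range on the
  closed set $x_0^{-1}(v)$, so Proposition \ref{prop:perfect} gives $q \in Q$
  with $\pi'(q) = v$.
\end{proof}

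\begin{proposition} \label{prop:centers}
  Suppose that $A \subseteq X$ is analytic and $A \notin \calI_E$. Then
  $Z_r(A) \notin \calI_E$ for arbitrarily large $r$.
\end{proposition}

\begin{proof}
  For $D \subseteq X$, put $D' = \bigcup_{r \ge 1} Z_r(D)$. This is the set of
  points at which uncountably many branches meet $D$.

  We first show that if $D$ is analytic and $D' \in \calI_E$, then
  $D \in \calI_E$. Fix an $E$-invariant Borel set $N \in \calI_E$ containing
  $D'$. If $D \cap [x]_E$ is uncountable, then the injective paths from $x$ to
  $D$ form an uncountable connected graph. This graph has a vertex of
  uncountable degree, and such a vertex is in $D'$, so $x \in N$. Hence $E$ is
  countable on the analytic set $D \setminus N$, which is therefore in
  $\calI_E$ by Theorem \ref{thm:reflection}. Thus $D \in \calI_E$.

  Now consider the analytic sets $A_k = \bigcup_{r \ge k} Z_r(A)$, for
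  $k \ge 1$. Suppose that a branch at $v$ contains a point $w \in A_k$. Some
  branch at $w$ omitting $v$ contains a point of $A$ at distance at least $k$
  from $w$. That point lies in the original branch at $v$, at distance at least
  $k + 1$ from $v$. As there are only countably many distances, it follows that
  $(A_k)' \subseteq A_{k+1}$. Since $A_1 = A'$, induction shows that no $A_k$
  is in $\calI_E$, which proves the proposition.
\end{proof}

\section{Treeable equivalence relations} \label{sec:treeable}

We now combine the last two sections.

\begin{proposition} \label{prop:tree}
  Suppose that $\pi \colon P \to X$ is $\calI_E$-large. Then there are integers
  $r_n \ge 1$, a continuous $\psi \colon \Omega \to P$, and continuous
  $\phi_n \colon \Omega \to X$ with $\phi_0 = \pi \circ \psi$, such that the
  following hold for all $n$, where $f(n) = 2 \sum_{i < n} r_i$:
  \begin{itemize}
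    \item[(a)] $(\phi_{n+1}(z), c \mapsto \phi_n(c \cat z))$ is an $r_n$-star
      for all $z \in \Omega$.
    \item[(b)] $f(n) < d(\phi_0(x), \phi_0(y)) \le f(n+1)$ for all
      $(x, y) \in \F_{n+1} \setminus \F_n$.
  \end{itemize}
\end{proposition}

\begin{proof}
  Let $\calS_{k, \ell}$ be the set of $r$-stars if $\ell = k + 2r$ for an
  integer $r > k$, and let it be empty otherwise. Propositions \ref{prop:stars}
  and \ref{prop:centers} give $(*)$. Proposition \ref{prop:contraction}
  therefore gives functions satisfying (a), with $r_n > f(n)$.

  By (a), the points $\phi_i(s^i(x))$ and $\phi_{i+1}(s^{i+1}(x))$ are at
  distance $r_i$, so $d(\phi_0(x), \phi_n(s^n(x))) \le f(n)/2$ for every $x$.
  If $(x, y) \in \F_{n+1} \setminus \F_n$, then (a) also shows that
  $\phi_n(s^n(x))$ and $\phi_n(s^n(y))$ are at distance $2r_n$. Hence
  \[
    f(n) < 2r_n - f(n) \le d(\phi_0(x), \phi_0(y)) \le 2r_n + f(n) = f(n+1).
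    \qedhere
  \]
\end{proof}

The next statement contains both Theorem \ref{intro:main} and
[Hjo08, Theorem 6].

\begin{theorem}
  The following conditions on $E$ and $G$ are equivalent:
  \begin{itemize}
    \item[(i)] Some Borel set meets every $E$-class in a non-empty countable
      set.
    \item[(ii)] $E$ is essentially countable.
    \item[(iii)] Statement (2) of Theorem \ref{intro:main} fails.
  \end{itemize}
\end{theorem}

\begin{proof}
  Theorem \ref{thm:LN} shows that (i) implies (ii). Any $f$ as in statement (2)
  is strictly increasing, because the sets $\F_{n+1} \setminus \F_n$ are
  non-empty. So $f(n) \ge n$, and Proposition \ref{prop:obstruction} shows that
  (ii) implies (iii). Finally, if (i) fails, then the identity on $X$ is
  $\calI_E$-large, and part (b) of Proposition \ref{prop:tree} shows that (iii)
  fails.
\end{proof}

\section{Embeddings} \label{sec:embeddings}

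To turn homomorphisms into embeddings, it is enough to shrink each factor of
$\Omega$. A \emph{padding} is a function $\iota \colon \Omega \to \Omega$ of
the form $\iota(x)(m) = 0^{\ell_m} \cat x(m)$, where $\ell_m \in \N$. Paddings
are continuous, and embed each $\F_n$ into itself.

\begin{proposition} \label{prop:padding}
  Suppose that $M_n \subseteq \Omega \times \Omega$ are $F_\sigma$ sets with
  $M_n \cap \Eone \subseteq \F_n$. Then there is a padding $\iota$ such that
  $\iota(x) \mathrel{M_n} \iota(y) \implies x \mathrel{\F_n} y$ for all $n$,
  $x$, and $y$.
\end{proposition}

\begin{proof}
  The set $\bigcup_n (M_n \setminus \F_n)$ is $F_\sigma$ and misses $\Eone$.
  Write it as a union of compact sets $K_m$, for $m \in \N$. As $\ell$ grows,
  the compact sets
  \[
    \{(x, y) \in K_m \mid \forall j \ge m \ \,
      x(j) \upharpoonright \ell = y(j) \upharpoonright \ell\}
  \]
  decrease to $K_m \cap \F_m = \emptyset$, so they are empty from some $\ell_m$
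  on. Choose $(\ell_m)$ increasing. Then no pair of points in the range of the
  associated padding belongs to any $K_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:embedding}]
  The statements are incompatible because $\Eone$ is not essentially countable.
  Let $\pi$ be a Borel reduction of $E$ to $E'$, and refine the topology of $X$
  to make it continuous. If $\pi(X) \in \calI_{E'}$, then $E$ is essentially
  countable.

  Otherwise, let $G \subseteq H$ be the given treeing and acyclic graph, and
  take $\psi$ and $\phi_0 = \pi \circ \psi$ from Proposition \ref{prop:tree}.
  The sets $M_n = (\phi_0 \times \phi_0)^{-1}(H^{(\le n)})$ are $F_\sigma$. As
  $H$ is acyclic, the distances in $G$ and $H$ agree on each $E'$-class, so (b)
  gives $M_n \cap \Eone \subseteq \F_n$. Take $\iota$ from Proposition
  \ref{prop:padding}. By (b), $\psi \circ \iota$ sends $\Eone$-related points
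  to $E$-related points. Conversely, if the images of $x$ and $y$ are
  $E$-related, then $\iota(x) \mathrel{M_n} \iota(y)$ for some $n$, so
  $x \mathrel{\F_n} y$. If the images are equal, then we can take $n = 0$, so
  $x = y$.
\end{proof}

\section{Borel functions} \label{sec:functions}

For the graph of a function, the stars of Proposition \ref{prop:tree} turn out
to be oriented toward their centers. The embedding is then given by the formula
used in [CLM14, \S7].

\begin{proof}[Proof of Theorem \ref{intro:function}]
  Write $x \mathrel{E_T} y$ if the forward orbits of $x$ and $y$ meet. Assume
  first that $B$ witnesses (1) and $\kappa$ witnesses (2). Then $E_T$ is
  countable on $B$, and the Borel sets
  $A_n = \{x \mid \kappa(n, s^n(x)) \in B\}$ cover $\Omega$. By Proposition
  \ref{prop:line}, some $A_n$ has an uncountable subset whose points $x$ differ
  only at coordinate $n$. The corresponding points $\kappa(n, s^n(x))$ of $B$
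  are distinct, and are all $E_T$-related to the single point
  $\kappa(n+1, s^{n+1}(x))$. This is a contradiction.

  To show that one of the statements holds, let $P$ be the $E_T$-invariant
  Borel set of points with infinite forward orbit. Give it a Polish topology
  making every $T^j \colon P \to X$ continuous. Joining each $x \in P$ to
  $T(x)$ gives a Borel treeing $G$ of the relation $E$ that is $E_T$ on $P$ and
  equality elsewhere. If $P \in \calI_E$, as witnessed by $B \subseteq P$, then
  the union of $\bigcup_j T^j(B)$ with the set of periodic points is Borel by
  Theorem \ref{thm:LN}, and witnesses (1). Otherwise, apply Proposition
  \ref{prop:tree} to the inclusion of $P$ in $X$. Every $T^j \circ \phi_0$ is
  then continuous.

  Once an injective $G$-path steps from a point to one of its $T$-preimages,
  all later steps are of that kind. Hence points $x, y \in P$ are at distance
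  at most $n$ exactly when $T^i(x) = T^j(y)$ for some $i + j \le n$. Moreover,
  an $r$-star $(v, u)$ satisfies $T^r(u(c)) = v$ for all but at most one $c$.
  Putting $t_n = \sum_{i < n} r_i$, we obtain
  \[
    \phi_n \circ s^n = T^{t_n} \circ \phi_0
  \]
  by induction: the identity for $n$, together with (a), gives the identity for
  $n + 1$ on a dense set, and both sides are continuous.

  The sets $M_n = (\phi_0 \times \phi_0)^{-1}(G^{(\le n)})$ are closed, so (b)
  and Proposition \ref{prop:padding} give a padding $\iota$ for which
  $\phi = \phi_0 \circ \iota$ reduces $\Eone$ to $E$. Define
  \[
    \kappa(n, s^n(x)) = T^{t_n}(\phi(x)) = \phi_n(s^n(\iota(x))).
  \]
  This is well defined and continuous, and $T^{r_n}$ sends
  $\kappa(n, z)$ to $\kappa(n+1, s(z))$.

  Suppose that $T^j(\kappa(n, s^n(x))) = \kappa(m, s^m(y))$. Then
  $x \mathrel{\Eone} y$, so $T^{t_N}(\phi(x)) = T^{t_N}(\phi(y))$ for some $N$.
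  As forward orbits in $P$ are infinite, it follows that $t_n + j = t_m$. If
  $j > 0$, then $j \ge r_n$, so $r_n$ is the first return time. If $j = 0$,
  then $m = n$ and $d(\phi(x), \phi(y)) \le 2t_n = f(n)$, so
  $s^n(x) = s^n(y)$ by (b). Thus $\kappa$ is injective, and witnesses (2).
\end{proof}

\section{Two general dichotomies} \label{sec:general}

Proposition \ref{prop:contraction} makes no reference to trees. In this
section, we use it to prove the technical theorems of [CLM14, \S4], with
cliques in place of stars. Four more standard facts are needed here.
\begin{itemize}
  \item A Baire measurable function between Polish spaces has a continuous
    restriction to a comeager set [Kec95, Theorem 8.38].
  \item (Mycielski) For every comeager $R \subseteq \Cantor \times \Cantor$,
    some continuous injection of $\Cantor$ into itself sends all pairs of
    distinct points into $R$ [Kec95, Theorem 19.1].
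  \item (Novikov) Countably many analytic sets with empty intersection have
    Borel supersets with empty intersection [Kec95, Theorem 28.5].
  \item (Kechris--Solecki--Todorcevic) There is a graph $\Gzero$ on $\Cantor$,
    without isolated vertices, whose independent sets with the Baire property
    are meager, and which has a continuous homomorphism to every analytic graph
    on a Polish space that has no Borel $\N$-coloring [KST99, \S6].
\end{itemize}

Given a graph $H$, a \emph{perfect $H$-clique} is the range of a continuous
function on $\Cantor$ that sends distinct points to $H$-related points. Such a
function \emph{enumerates} the clique.

\begin{proposition} \label{prop:cliques}
  Suppose that $\pi \colon P \to X$ is a continuous function between Polish
  spaces and $H$ is an analytic graph on $X$. Then there are a Polish space $Q$
  and a continuous $g \colon Q \to C(\Cantor, P)$ such that each
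  $\pi \circ g(q)$ enumerates a perfect $H$-clique, and every perfect
  $H$-clique in $\pi(P)$ contains one of these.
\end{proposition}

\begin{proof}
  Fix a Polish space $N$ and a continuous surjection $h \colon N \to H$. The
  set $D$ of pairs of distinct points of $\Cantor$ is a countable disjoint
  union of compact open sets, so $C(D, N)$ is a countable product of Polish
  spaces. Let $Q$ be the closed set of
  $(u, w) \in C(\Cantor, P) \times C(D, N)$ satisfying
  \[
    h(w(c, c')) = (\pi(u(c)), \pi(u(c'))) \qquad ((c, c') \in D),
  \]
  and put $g(u, w) = u$. Given a perfect $H$-clique $K \subseteq \pi(P)$,
  Proposition \ref{prop:perfect} gives a continuous
  $u \colon \Cantor \to \pi^{-1}(K)$ with $\pi \circ u$ injective. Theorem
  \ref{thm:JvN} gives a Baire measurable $w$ satisfying the displayed equation.
  As $w$ is continuous on a comeager set, Mycielski's theorem gives a
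  continuous injection $e$ with $(u \circ e, w \circ (e \times e)) \in Q$.
\end{proof}

From now on, $E$ is an analytic equivalence relation on a Polish space $X$, and
$R_0 \subseteq R_1 \subseteq \cdots$ are reflexive symmetric co-analytic
relations on $X$ with $E \subseteq \bigcup_n R_n$ and
$R_n \circ R_n \subseteq R_{n+1}$. Put $H_k = E \setminus R_k$. Call a Borel
set $B$ \emph{$k$-small} if the restriction of $H_k$ to each set $B \cap [x]_E$
has a Borel $\N$-coloring. Such a set is also $(k+1)$-small. Let $\calJ$ be the
$\sigma$-ideal generated by the Borel sets that are $k$-small for some $k$.

The next fact is a case of [CLM14, Proposition 3.3]. We include a proof, whose
second paragraph is the argument of Conley, Lecomte, and Miller from
[CLM14, Proposition 3.1].

\begin{proposition} \label{prop:small}
  Suppose that $k \in \N$ and $A \subseteq X$ is an analytic set containing no
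  perfect $H_k$-clique. Then $A \in \calJ$.
\end{proposition}

\begin{proof}
  Given a Polish space $Y$ and an analytic $S \subseteq Y \times X$, apply
  Proposition \ref{prop:cliques} to a continuous function with range $S$ and to
  the graph joining $(y, x)$ and $(y, x')$ when $x \mathrel{H_k} x'$. The set
  of $y$ for which $S_y$ contains a perfect $H_k$-clique is then a continuous
  image of $Q$. So containing no such clique is \PiSigma, and $A$ has a Borel
  superset $B$ containing none.

  If $B$ is not $(k+1)$-small, then there is a continuous homomorphism $u$ from
  $\Gzero$ to $H_{k+1}$ with range in some $B \cap [x]_E$. The sections of the
  co-analytic set $(u \times u)^{-1}(R_k)$ are $\Gzero$-independent, since
  $R_k \circ R_k \subseteq R_{k+1}$. They are therefore meager, so the set
  itself is meager by Theorem \ref{thm:KU}. Mycielski's theorem now gives a
  perfect $H_k$-clique in $B$, a contradiction.
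\end{proof}

\begin{theorem}[Clemens--Lecomte--Miller]
  Precisely one of these statements is true:
  \begin{enumerate}
    \item $X \in \calJ$.
    \item For some $f \colon \N \to \N$, there is a continuous homomorphism
      $\phi \colon \Omega \to X$ from $(\F_{n+1} \setminus \F_n)_{n \in \N}$ to
      $(E \cap R_{f(n+1)} \setminus R_{f(n)})_{n \in \N}$.
  \end{enumerate}
  If every $R_n$ is $F_\sigma$, then in (2) one can also require that
  $x \mathrel{\F_n} y \iff \phi(x) \mathrel{R_{f(n)}} \phi(y)$ for all $n$,
  $x$, and $y$.
\end{theorem}

\begin{proof}
  If both statements hold, then Proposition \ref{prop:line} gives a $k$-small
  set $B$ and an uncountable subset of $\phi^{-1}(B)$ whose points differ only
  at coordinate $k$. As $f(k) \ge k$, their images are pairwise $H_k$-related,
  which is impossible.

  Assume that $X \notin \calJ$. For $\ell \ge k + 2$, let $\calS_{k, \ell}$
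  consist of the pairs $(v, u)$ such that $u$ enumerates a perfect
  $H_{k+2}$-clique whose points are all $(E \cap R_{\ell-2})$-related to $v$.
  For other $\ell$, let it be empty.

  To check $(*)$, fix $k$ and a $\calJ$-large $\pi \colon P \to X$. Novikov's
  theorem gives Borel sets $N_m \supseteq H_m$ with empty intersection. The
  analytic sets $S_m = E \setminus N_m \subseteq R_m$ cover $E$. Let $L_m$ be
  the analytic graph of those pairs in $H_{k+2}$ whose two points lie in a
  common vertical section of $S_m$, so that $L_m \subseteq R_{m+1}$. Apply
  Proposition \ref{prop:cliques} to $\pi$ and $L_m$ to obtain $Q_m$ and $g_m$,
  and put $\pi'_m(q) = \pi(g_m(q)(0^\N))$. Then
  $(\pi'_m(q), \pi \circ g_m(q)) \in \calS_{k, k+m+3}$, so we need only show
  that some $\pi'_m$ is $\calJ$-large.

  If none is, then their ranges all lie in one Borel set $B \in \calJ$.
  Proposition \ref{prop:small} gives a perfect $H_{k+2}$-clique
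  $K \subseteq \pi(P) \setminus B$. Fix $x \in K$. One of the analytic sets
  $K \cap (S_m)_x$ is uncountable, so it contains a perfect $L_m$-clique, and
  hence a point in the range of $\pi'_m$. This contradiction proves $(*)$.

  Apply Proposition \ref{prop:contraction} to the identity on $X$, and put
  $\phi = \phi_0$. Given $x, y \in \Omega$, write $a_n = \phi_n(s^n(x))$ and
  $b_n = \phi_n(s^n(y))$. The point $a_n$ is $(E \cap R_{f(n+1)-2})$-related to
  $a_{n+1}$, and $f(n) \le f(n+1) - 2$. By induction, $a_0$ is
  $(E \cap R_{f(n+1)-1})$-related to $a_{n+1}$, and likewise for $b_0$ and
  $b_{n+1}$. Suppose that $(x, y) \in \F_{n+1} \setminus \F_n$. Then
  $a_{n+1} = b_{n+1}$, so $(a_0, b_0) \in E \cap R_{f(n+1)}$. If $(a_0, b_0)$
  were in $R_{f(n)}$, then $a_n, a_0, b_0, b_n$ would be an $R_{f(n)}$-walk,
  contradicting $(a_n, b_n) \in H_{f(n)+2}$. This proves (2).

  For the last assertion, apply Proposition \ref{prop:padding} to the sets
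  $M_n = (\phi \times \phi)^{-1}(R_{f(n)})$, and replace $\phi$ with
  $\phi \circ \iota$.
\end{proof}

\section{References}

\noindent [CLM14] J. D. Clemens, D. Lecomte and B. D. Miller, \emph{Essential
countability of treeable equivalence relations}, Adv. Math. 265 (2014), 1--31.
Numbering as in arXiv:1408.3801.

\noindent [dRM21] N. de Rancourt and B. D. Miller, \emph{A dichotomy for
countable unions of smooth Borel equivalence relations}, arXiv:2105.05362
(2021).

\noindent [Hjo08] G. Hjorth, \emph{Selection theorems and treeability}, Proc.
Amer. Math. Soc. 136 (2008), 3647--3653.

\noindent [Kec95] A. S. Kechris, \emph{Classical descriptive set theory},
Graduate Texts in Mathematics 156, Springer, New York (1995).

\noindent [KL97] A. S. Kechris and A. Louveau, \emph{The classification of
hypersmooth Borel equivalence relations}, J. Amer. Math. Soc. 10 (1997),
215--242.

\noindent [KST99] A. S. Kechris, S. Solecki and S. Todorcevic, \emph{Borel
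chromatic numbers}, Adv. Math. 141 (1999), 1--44.

\noindent [Kur68] K. Kuratowski, \emph{Topology, Vol. II}, Academic Press, New
York (1968).

\end{document}
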